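\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\lm}{\lambda}
\DeclareMathOperator{\cof}{cof}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title[The exact dilatation threshold for rigidity of pairs]
{The exact dilatation threshold for rigidity and compactness of pairs of mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorent proved that two orientation preserving mappings $u\in W^{1,n}$, $v\in W^{1,1}$ with $\na u^T\na u=\na v^T\na v$ differ by a rigid motion if the dilatation $K$ of $u$ is in $L^p$ for some $p>n-1$. He also proved a corresponding extension of Reshetnyak's compactness theorem, and suggested that $K\in L^1$ should suffice for both results. We show that this is false for every $n\ge3$, even for Lipschitz mappings, and we find the exact condition. For a slowly decreasing weight $\phi$, a bound on $\int K^{n-1}\phi(K)$ gives rigidity and compactness if and only if
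$$\int_e^\infty \phi(t)^{1/n}\frac{dt}{t\log t}=\infty .$$
The borderline is thus $K^{n-1}/(\log\log K)^n$. We also find the exact condition on the inner dilatation for all $n\ge2$. Finally, $K\in L^1$ does suffice, in every dimension, for Lipschitz mappings of bounded multiplicity.
\end{abstract}
\maketitle

Let $\Omega\subset\R^n$, $n\ge2$, be bounded, open and connected. By Liouville's theorem, an orientation preserving Sobolev mapping of $\Omega$ with the same metric tensor as the identity is a rigid motion. Lorent \cite{lo1} asked which mappings $u$ can take the place of the identity. His answer involves the first of the two dilatations
$$K(A)=\frac{\|A\|^n}{\det A},\qquad K_I(A)=\frac{\|\cof A\|^n}{(\det A)^{n-1}}\qquad(\det A>0),$$
which are related by $K^{1/(n-1)}\le K_I\le K^{n-1}$. Here $\|\cdot\|$ is the operator norm; $|\cdot|$ will be the Euclidean norm. By \cite[Theorem 1]{lo1}, any $u\in W^{1,n}$ with $\det\na u>0$ a.e.\ will do if $K(\na u)\in L^p$, where $p=1$ for $n=2$ and $p>n-1$ for $n\geq3$. An example in the same paper rules out $p<1$. For $n\ge3$ the range $1\le p\le n-1$ was left open, with the following suggestion.

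\medskip\noindent{\bf Lorent's guess.} \emph{The condition $K(\na u)\in L^1$ is sufficient in every dimension.}\medskip

A mapping $u\in W^{1,n}_{loc}(\Omega:\R^n)$ has \emph{finite dilatation} if at a.e.\ point either $\det\na u>0$ or $\na u=0$. Such a mapping has a continuous representative, which we always use. We put $K(0)=K_I(0)=1$. A \emph{weight} is a continuous non-increasing function $\phi:[1,\infty)\to(0,1]$ such that $t^\ep\phi(t)\to\infty$ as $t\to\infty$ for every $\ep>0$. We consider three conditions.

\begin{itemize}
\item[(O)] $n\ge3$, and $\int_\Omega K(\na u)^{n-1}\phi(K(\na u))\,dx<\infty$ for a weight with
\begin{equation}\label{divO}
\int_e^\infty\phi(t)^{1/n}\frac{dt}{t\log t}=\infty .
\end{equation}
\item[(I)] $\int_\Omega K_I(\na u)\,\phi(K_I(\na u))\,dx<\infty$ for a weight with
\begin{equation}\label{divI}
\int_e^\infty\phi(t)\frac{dt}{t\log t}=\infty .
\end{equation}
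\item[(M)] $\int_\Omega K(\na u)(1+\|\na u\|)^{n-2}dx<\infty$, and for some $N_0$ almost every $y\in\R^n$ has at most $N_0$ preimages under $u$.
\end{itemize}

\begin{theorem}\label{T1}
Let $u\in W^{1,n}(\Omega:\R^n)$ have finite dilatation and satisfy one of {\rm(O), (I), (M)}. If $v\in W^{1,1}(\Omega:\R^n)$ satisfies $\det\na v\ge0$ and $\na v^T\na v=\na u^T\na u$ a.e., then $\na v=R\na u$ a.e.\ for a single $R\in SO(n)$.
\end{theorem}

For example, (O) holds if $n\geq 3$ and $K^{n-1}/(\log\log(e^e+K))^n\in L^1$, and (I) holds if $K_I/\log\log(e^e+K_I)\in L^1$. For mappings of bounded multiplicity, such as the a.e.\ injective deformations of elasticity, (M) holds if $K\in L^{n/2}$, and also if $u$ is Lipschitz and $K\in L^1$.

Reshetnyak \cite{re1} proved a sequential form of Liouville's theorem: if $v_k$ converges weakly in $W^{1,1}$ and $\mathrm{dist}(\na v_k,SO(n))\to0$ in $L^1$, then $\na v_k$ converges strongly to one rotation. The main result of \cite{lo1}, Theorem 3 there, extends this to pairs of sequences. We strengthen it as follows. Write $S(A)=\sqrt{A^TA}$. A sequence satisfies one of our conditions \emph{uniformly} if the integrals are bounded, with $\phi$ or $N_0$ fixed.

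\begin{theorem}\label{T2}
Let $(u_k)$ be a bounded sequence in $W^{1,n}(\Omega:\R^n)$ of mappings of finite dilatation that satisfies one of {\rm(O), (I), (M)} uniformly. Let $v_k\in W^{1,1}(\Omega:\R^n)$ satisfy
\begin{equation}\label{hyp}
\int_\Omega|S(\na v_k)-S(\na u_k)|\,dx\to0,\qquad|\{\det\na v_k<0\}|\to0 .
\end{equation}
Then there are $R_k\in SO(n)$ with $\na v_k-R_k\na u_k\to0$ in $L^1(\Omega)$. If $\na u_k$ and $\na v_k$ converge weakly in $L^1$, then $R_k$ can be taken independent of $k$. The convergence holds in $L^p$ whenever $S(\na v_k)-S(\na u_k)\to0$ in $L^p$ and $|\na u_k|^p$ is equi-integrable; the latter is automatic for $p<n$.
\end{theorem}

In \cite{lo1} the dilatations must have a common pointwise majorant in $L^r$, with $r>n-1$ (or $r=1$ if $n=2$). Moreover, convergence of the symmetric parts in $L^p$ must be paired with a bound on $u_k$ in $W^{1,p(n-1)/(p-1)}$, which for $p=1$ is a Lipschitz bound. Theorem \ref{T2} needs neither assumption.

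\subsection*{On sharpness}
The two divergence conditions are necessary.

\begin{theorem}\label{T3}
Let $\phi$ be a weight. In each of the two cases below there are Lipschitz mappings $u,v:\Omega\to\R^n$ with $\det\na u>0$, $\det\na v>0$ and $\na u^T\na u=\na v^T\na v$ a.e., such that $\na v=R\na u$ a.e.\ holds for no $R\in SO(n)$.
\begin{itemize}
\item[(a)] If \eqref{divI} fails, we can have $K_I(\na u)\phi(K_I(\na u))\in L^1(\Omega)$.
\item[(b)] If $n\ge3$ and \eqref{divO} fails, we can have $K(\na u)^{n-1}\phi(K(\na u))\in L^1(\Omega)$.
\end{itemize}
\end{theorem}

Taking constant sequences, we see that Theorem \ref{T2} fails for these weights too. In (b) we have $K(\na u)\in L^p$ for all $p<n-1$. So Lorent's guess is false for $n\geq3$, and $K\in L^p$ is sufficient exactly when $p\ge n-1$. By (M) the guess is true for Lipschitz mappings of bounded multiplicity. In that class the exponent $1$ is optimal, because the mapping in \cite[Example 1]{lo1} is Lipschitz and a.e.\ injective. We do not know whether (M) is optimal for mappings with unbounded gradient.

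\subsection*{Connections with earlier work}
Continuous dependence of a mapping on its metric tensor was proved by Reshetnyak \cite{re2} for quasi-isometries, and by Ciarlet and Mardare \cite{cm} for a $C^1$ reference mapping with positive Jacobian. Lorent's later papers \cite{lo2,lo3} give a Stoilow type theorem and a quantitative estimate in the plane, and \cite{kms} treats Riemannian manifolds. We know of no published improvement of the exponent in \cite{lo1} for $n\ge3$.

That exponent comes from the theorem of Villamor and Manfredi \cite{vm}, which makes $u$ open and discrete. Hencl and Rajala \cite{hr} have since shown that $K\in L^{n-1}$ does not imply discreteness when $n\ge3$, so we have to allow large fibres. Estimating fibres by logarithmic test functions is an idea from \cite{vm,hm,hk1}; see also \cite{ko} for fibres below the exponent $n-1$. Our use of minors in Section \ref{S3} follows the Young measure proof of Reshetnyak's theorem, for which see \cite{mu}. The counter examples start from the Zorich mapping \cite{zo} and a Latt\`es type mapping as in Mayer \cite{ma}.

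\section{Proof sketch}

\subsection{Sketch of Theorems \ref{T1} and \ref{T2}}
Near a zero dimensional fibre of $u$, the composition $v\circ u^{-1}$ is finitely valued. Its power sums are polyharmonic, which forces it to consist of finitely many rigid motions. Two rigid motions agree only on a set of codimension at least two. So if few fibres have positive dimension, the set where $v$ changes from one motion to another cannot separate $\Omega$. Each of (O), (I), (M) gives the required control of the fibres. We prove these estimates for Young measures, so that they apply directly to the weak limit in Theorem \ref{T2}.

\subsection{Sketch of Theorem \ref{T3}}
It is enough to collapse a hyperplane to a point. We stack Zorich mappings of smaller and smaller period. To pass from one period to the next, each horizontal slice has to cover the sphere more often. The extra sheets are brought in from the side of the domain through very thin tubes. In the tubes $K$ is so large that the factor $\phi(K)$ makes their total cost finite.

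\section{Proof of Theorem \ref{T1}}\label{S2}

Let $u\in W^{1,n}_{loc}(\Omega:\R^n)$ and $J=\det\na u$. Let $(\nu_x)_{x\in\Omega}$ be a measurable family of non-negative measures of mass at most one on $\{A:\det A>0\}$, and put $d\nu=d\nu_x(A)\,dx$. We say that $\nu$ \emph{represents} $u$ if $\int|A|^nd\nu<\infty$ and, for a.e.\ $x$,
\begin{equation}\label{rep}
\na u(x)=\int A\,d\nu_x,\quad\cof\na u(x)=\int\cof A\,d\nu_x,\quad J(x)=\int\det A\,d\nu_x .
\end{equation}
Then $\nu_x=0$ where $J(x)=0$, so $u$ has finite dilatation. Conditions (O), (I), (M) for the pair $(u,\nu)$ are obtained by replacing $\na u$ by $A$ and $dx$ by $d\nu$ in the integrals. In $\nu$-integrals, $K$ and $K_I$ mean $K(A)$ and $K_I(A)$.

\begin{proposition}\label{P}
Suppose $\nu$ represents $u$ and $(u,\nu)$ satisfies {\rm(O), (I)} or {\rm(M)}. If $v\in W^{1,1}_{loc}(\Omega:\R^n)$ and $\na v=Q\na u$ for a measurable $Q:\Omega\to SO(n)$, then $\na v=R\na u$ for a single $R\in SO(n)$.
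\end{proposition}

We may assume throughout this section that $u$ is not constant. Both $u$ and $v$ are $W^{1,n}_{loc}$ mappings of finite dilatation. Hence they are continuous and map null sets to null sets \cite[Chapters 2 and 4]{hk2}. With $u_*g(y)=\sum_{x\in u^{-1}(y)}g(x)$, the area formula reads $\int_{\R^n}u_*g\,dy=\int_\Omega gJ\,dx$. The Piola identity says that $\int\cof\na u\,\na\varphi\,dx=0$ for compactly supported $\varphi\in W^{1,n}(\Omega)$. Taking $\varphi=g\,\psi(u)$, with $\psi$ a test function, gives
\begin{equation}\label{push}
u_*g\in W^{1,1}(\R^n),\qquad\na(u_*g)=u_*\big((\na u)^{-T}\na g\big)\qquad\text{for }g\in C^1_c(\Omega).
\end{equation}

We write $\dim$ for topological dimension, with $\dim\emptyset=-1$. We need the following facts. The first three are in \cite[Chapters III, IV, VII]{hw}, and the fourth is Va\u\i n\v ste\u\i n's second theorem \cite[Section 4.3]{en}.
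\begin{itemize}
\item[(D1)] A countable union of compact subsets of $\Omega$ of dimension at most $n-2$ has connected and dense complement in $\Omega$.
\item[(D2)] If $\HH^{k+1}(F)=0$ then $\dim F\le k$.
\item[(D3)] The set of points of $\R^n$ with at most $k$ rational coordinates has dimension $k$.
\item[(D4)] Let $X$ be a compact metric space, $f:X\to\R^n$ continuous and $k\geq 0$. If $\dim\{y:\dim f^{-1}(y)\ge d\}\le k-d$ for $d=0,\dots,k+1$, then $\dim X\le k$.
\end{itemize}
Applying (D3) to a generic translate of $F$ gives the form we shall use: if almost every $j$-plane parallel to $j$ coordinate axes misses $F$, then $\dim F\le n-1-j$.

Let $D_d=\{y:\dim u^{-1}(y)\ge d\}$. We will first show that the proposition follows from
\begin{equation}\label{star}
\HH^{n-1-d}(D_d)=0\qquad\text{for }d=1,\dots,n-1,
\end{equation}
and then prove \eqref{star}. Rigid motions are always orientation preserving.

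\begin{lemma}\label{L1}
If \eqref{star} holds, then $v=L\circ u$ for a rigid motion $L$.
\end{lemma}

\begin{proof}
Since $D_{n-1}=\emptyset$, the mapping $u$ is constant on no ball. Thus
\begin{equation}\label{pos}
\int_UJ\,dx>0\qquad\text{for every non-empty open }U\subset\Omega .
\end{equation}

\emph{Step 1.} Let $V\Subset\Omega$ be open and let $\Delta$ be a ball disjoint from $u(\partial V)$. For a polynomial $P$ put $T_P=u_*(1_VP(v))\in L^1(\Delta)$. We claim that $T_P$ agrees a.e.\ with a real analytic function and that $T_1$ is constant. We also claim that if $T_1=1$, there is a rigid motion $L$ with $T_P=P\circ L$ for all $P$.

\emph{Proof of Step 1.} For $\psi\in C_c^\infty(\Delta)$ the function $1_V\psi(u)P(v)$ has compact support in $V$. Insert it in the Piola identities for $u$ and for $v$. Since $\cof\na v=Q\cof\na u$, we get
\begin{align}
\int_V\big[P(v)\na\psi(u)+\psi(u)Q^T\na P(v)\big]J\,dx&=0,\label{pa}\\
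\int_V\big[P(v)Q\na\psi(u)+\psi(u)\na P(v)\big]J\,dx&=0.\label{pb}
\end{align}
Use the $i$-th component of \eqref{pa} with $\partial_i\psi$ in place of $\psi$, and the $i$-th component of \eqref{pb} with $\partial_iP$ in place of $P$. Sum over $i$ and subtract. The mixed terms cancel, leaving $\int T_P\,\triangle\psi=\int T_{\triangle P}\,\psi$. So a power of the Laplacian annihilates $T_P$, and $T_P$ is real analytic.

By \eqref{pa} with $P=1$, the function $T_1$ is constant. If $T_1=1$, then $w=v\circ(u|_V)^{-1}$ is defined a.e.\ in $\Delta$. For linear $P$, \eqref{pa} says that $w$ has weak gradient $Q\circ(u|_V)^{-1}\in SO(n)$. By Liouville's theorem $w$ is a rigid motion.

\emph{Step 2.} Suppose $u(x)\notin D_1$. We claim there are rigid motions $L_1,\dots,L_l$ with $\prod_j|v-L_j\circ u|=0$ near $x$.

\emph{Proof of Step 2.} The fibre through $x$ is locally compact and zero dimensional. So there is an open $V\Subset\Omega$ containing $x$ whose boundary misses this fibre. Choose $\Delta$ centred at $u(x)$ as in Step 1. By \eqref{pos}, $T_1$ is a positive integer $l$. Take $y_1\in\Delta$ with exactly $l$ preimages in $V$, and surround them by disjoint balls $V_j\Subset V$. By compactness, a small ball $\Delta_1\subset\Delta$ about $y_1$ misses $u(\overline V\setminus\bigcup V_j)$. Step 1 therefore applies to each pair $(V_j,\Delta_1)$. The $l$ resulting multiplicities are positive by \eqref{pos} and have sum $l$, so each equals one.

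Hence $T_P=\sum_jP\circ L_j$ on $\Delta_1$ for certain rigid motions $L_j$. By analyticity this holds a.e.\ on $\Delta$. Expanding $F(y,w)=\prod_j|w-L_jy|^2$ in monomials, we obtain
$$u_*(1_VF(u,v))(y)=\sum_jF(y,L_jy)=0\qquad\text{for a.e. }y\in\Delta .$$
So $F(u,v)J=0$ a.e.\ in $V\cap u^{-1}(\Delta)$. The claim follows from \eqref{pos} and continuity.

\emph{Proof of Lemma completed.} Let $G$ be the open set of points near which $v=L\circ u$ for some rigid motion $L$. By \eqref{pos}, $L$ is unique, and so it is locally constant on $G$. Two different rigid motions agree at most on an affine subspace of dimension $n-2$. In the neighbourhood given by Step 2, continuity shows that a point belongs to $G$ unless its image lies in one of finitely many such subspaces. Thus $u(\Omega\setminus G)$ is covered by $D_1$ and countably many $(n-2)$-planes, so it is $\HH^{n-1}$-null.

By \eqref{star}, (D2) and (D4), every compact subset of $\Omega\setminus G$ has dimension at most $n-2$. By (D1), $G$ is connected and dense. So a single $L$ works on $G$, and by continuity on $\Omega$.
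\end{proof}

Each of (O) and (I) provides weights $\phi_1,\phi_2$ such that
\begin{equation}\label{two}
\int\big(K_I\phi_1(K)+K^{\frac1{n-1}}\phi_2(K)\big)d\nu<\infty,\qquad
\int_e^\infty\phi_1^{\frac1n}\phi_2^{\frac{n-1}n}\frac{dt}{t\log t}=\infty .
\end{equation}
For (O) take $\phi_1=\phi$ and $\phi_2=1$. For (I) take $\phi_1(t)=\phi_2(t)=\phi(t^{n-1})$. Since $\phi_1$ is a weight and $K\le K_I^{n-1}$, \eqref{two} implies
\begin{equation}\label{sub}
\int K_I^r\,d\nu<\infty\qquad\text{for }0<r<1 .
\end{equation}

\begin{lemma}\label{L2}
If \eqref{two} holds, then $D_{n-1}=\emptyset$.
\end{lemma}

\begin{proof}
It suffices to treat the fibre over $0$. Put
$$s=\log(1/|u|),\qquad E_k=\{x:2^k<s(x)\le2^{k+1}\},\qquad\tau_k=\exp(n^32^{k+1}).$$
By \eqref{sub} with $r=(n-1)/n$ we have $\nu\{K>\tau\}\le C\tau^{-1/n}$. Since $|A|\in L^n(\nu)$, H\"older's inequality gives
\begin{equation}\label{tail}
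\int_{E_k\times\{K>\tau_k\}}e^{(n-1)s}\big(\|A\|+\|\cof A\|\big)d\nu\le Ce^{(n-1)2^{k+1}}\tau_k^{-1/n^2}\le C .
\end{equation}
Define
$$\alpha_k=\int_{E_k\times\{K\le\tau_k\}}K_I\,d\nu,\qquad\beta_k=\int_{E_k\times\{K\le\tau_k\}}K^{\frac1{n-1}}d\nu .$$
The sets $E_k$ are disjoint and the weights are non-increasing. So \eqref{two} gives
\begin{equation}\label{sums}
\sum_k\big(\phi_1(\tau_k)\alpha_k+\phi_2(\tau_k)\beta_k\big)<\infty,\qquad
\sum_k\phi_1(\tau_k)^{\frac1n}\phi_2(\tau_k)^{\frac{n-1}n}=\infty .
\end{equation}

Fix a domain $\Omega'\Subset\Omega$ and $0\le\eta\in C_c^\infty(\Omega)$ with $\eta=1$ on $\Omega'$. By \eqref{push}, the function
$$M(\sigma)=\int_{\Sp^{n-1}}u_*(\eta^n)(e^{-\sigma}\theta)\,d\theta$$
has a locally absolutely continuous representative. Let $M_k=1+\max_{[1,2^k]}M$ and $\mu_k=2^{-k(n-1)}M_k$. By the area formula,
\begin{equation}\label{vol}
\int_{E_k}\eta^ne^{ns}\det A\,d\nu=\int_{2^k}^{2^{k+1}}M\,d\sigma\le2^kM_{k+1}.
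\end{equation}

\emph{Step 1.} We show that $\sum_k\phi_1(\tau_k)\mu_{k+1}<\infty$.

\emph{Proof of Step 1.} We have $\|\cof A\|=K_I^{1/n}(\det A)^{(n-1)/n}$. So \eqref{rep}, \eqref{push}, \eqref{tail} and \eqref{vol} give
\begin{align*}
M_{k+1}-M_k\le\int_{2^k}^{2^{k+1}}|M'|\,d\sigma
&\le C\int_{E_k}\eta^{n-1}e^{(n-1)s}\|\cof A\|\,d\nu\\
&\le C\alpha_k^{\frac1n}(2^kM_{k+1})^{\frac{n-1}n}+C\\
&\le\tfrac13M_{k+1}+C2^{k(n-1)}\alpha_k+C .
\end{align*}
Hence $\mu_{k+1}\le\frac34\mu_k+C\alpha_k+C2^{-k}$. The numbers $z_k=\phi_1(\tau_k)\mu_{k+1}$ therefore satisfy $z_k\le\frac34z_{k-1}+C\phi_1(\tau_k)\alpha_k+C2^{-k}$. By \eqref{sums} they are summable.

\emph{Step 2.} Let $\omega_k=\min\{1,\max\{0,2-2^{-k}s\}\}$ and $I_k=\int_{\Omega'}|\na\omega_k|\,dx$. We show that $\liminf I_k=0$.

\emph{Proof of Step 2.} We have $\|A\|=K^{1/n}(\det A)^{1/n}$. So \eqref{tail} and \eqref{vol} give
\begin{align*}
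I_k\le2^{-k}\int_{E_k}\eta e^s\|A\|\,d\nu
&\le2^{-k}\beta_k^{\frac{n-1}n}(2^kM_{k+1})^{\frac1n}+C2^{-k}\\
&\le C\mu_{k+1}^{\frac1n}\beta_k^{\frac{n-1}n}+C2^{-k}.
\end{align*}
By Step 1, H\"older's inequality and the first part of \eqref{sums},
$$\sum_k\phi_1(\tau_k)^{\frac1n}\phi_2(\tau_k)^{\frac{n-1}n}I_k<\infty .$$
The second part of \eqref{sums} now gives the claim.

\emph{Proof of Lemma completed.} The $\omega_k$ converge pointwise to $1_{\{u\ne0\}}$. By Step 2 this function is a.e.\ constant on every $\Omega'$. As $u$ is continuous and not constant, $|u^{-1}(0)|=0$.

Now let $\Omega'$ be a cube. On almost every segment crossing it parallel to an axis, $u$ is absolutely continuous and not identically zero. If such a segment meets $u^{-1}(0)$, then $\omega_k$ has variation at least one on it for all large $k$. By Step 2 and Fatou's lemma, these segments form a null family. So $\dim u^{-1}(0)\le n-2$ by (D3).
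\end{proof}

\begin{lemma}\label{L3}
If \eqref{two} holds, then $u^{-1}(y)$ is discrete for $\HH^1$-a.e.\ $y\in\R^n$.
\end{lemma}

\begin{proof}
Let $q=n-\frac12$, $\theta=\frac{q-1}{n-1}<1$ and $H=u_*(\|(\na u)^{-1}\|^q)$. By \eqref{rep} and H\"older's inequality,
$$\int H\,dy=\int_{\{J>0\}}\frac{\|\cof\na u\|^q}{J^{q-1}}dx\le\int\frac{\|\cof A\|^q}{(\det A)^{q-1}}d\nu=\int K_I^\theta\|\cof A\|^{1-\theta}d\nu .$$
This is finite by \eqref{sub}, because $\cof A\in L^{n/(n-1)}(\nu)$. For $0\le\eta\in C_c^\infty(\Omega)$ put $g_\eta=(u_*(\eta^q))^{1/q}$. Applying H\"older's inequality to the sum in \eqref{push} gives
\begin{equation}\label{geta}
g_\eta\in W^{1,q}(\R^n),\qquad|\na g_\eta|^q\le\|\na\eta\|_\infty^qH .
\end{equation}
Fix an open $\Omega'\Subset\Omega$ and such an $\eta$ equal to one on $\Omega'$. Since $n-q<1$, for $\HH^1$-a.e.\ $y$ we have
\begin{equation}\label{good}
\lim_{\rho\to0}\rho^{q-n}\int_{B_\rho(y)}H=0,\qquad
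\Lambda:=1+\limsup_{\rho\to0}\rho^{-n}\int_{B_\rho(y)}g_\eta^q<\infty .
\end{equation}
These are the density theorem for $L^1$ functions and the Lebesgue point theorem for Sobolev functions \cite[Sections 2.4.3, 4.7.2, 4.8]{eg}. It suffices to show that such a $y$ has finitely many preimages in $\Omega'$.

Let $x_1,\dots,x_l$ be distinct preimages. Choose $\eta_i\in C_c^\infty(\Omega')$ with values in $[0,1]$ and disjoint supports, such that $\eta_i=1$ on a ball $V_i$ about $x_i$. Then $\sum_ig_{\eta_i}^q\le g_\eta^q$, and $g_{\eta_i}\ge1$ on $u(V_i)$.

Let $\Sigma_i$ be the Borel set of radii $r$ for which $\HH^{n-1}(u(V_i)\cap\partial B_r(y))=0$, and let $h=|u-y|$. By the area formula, $J=0$ a.e.\ on $V_i\cap h^{-1}(\Sigma_i)$, and hence $\na h=0$ a.e.\ there. By the chain rule, $x\mapsto|\Sigma_i\cap(0,h(x))|$ is constant on $V_i$, and it vanishes at $x_i$. By Lemma \ref{L2}, $h$ is not identically zero on $V_i$. So almost every small $r$ lies outside all the $\Sigma_i$.

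By \eqref{geta}, \eqref{good} and Chebyshev's inequality, there are radii $r\to0$ outside all the $\Sigma_i$ such that each $g_{\eta_i}$ is in $W^{1,q}(\partial B_r(y))$ and
$$r^{q-n+1}\int_{\partial B_r(y)}|\na g_{\eta_i}|^q\to0,\qquad r^{1-n}\int_{\partial B_r(y)}g_\eta^q\le C(n)\Lambda .$$
Since $q>n-1$, Morrey's inequality shows that the essential oscillation of $g_{\eta_i}$ on these spheres tends to zero. But $g_{\eta_i}\ge1$ on a subset of positive measure of each sphere. So for small $r$ all the $g_{\eta_i}$ are at least $\frac12$ a.e.\ on $\partial B_r(y)$. This gives $l\le C(n)\Lambda$.
\end{proof}

\begin{lemma}\label{L4}
Condition {\rm(M)} implies \eqref{star}.
\end{lemma}

\begin{proof}
Fix $d\in\{1,\dots,n-1\}$ and put $j=n-d$. By (M), the function $g(x)=\int\|A\|^{n-1-d}K^{1/d}d\nu_x$ is integrable. It vanishes where $J=0$, and $H=u_*(g/J)$ is in $L^1(\R^n)$. We have the identity
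$$\|A\|^{j}=\big(\|A\|^{n-1-d}K^{1/d}\big)^{\frac d{d+1}}(\det A)^{\frac1{d+1}} .$$
So the inequalities of Jensen and H\"older, with the multiplicity bound, give
$$\int_{u^{-1}(B_\rho(y))}\|\na u\|^jdx\le\Big(\int_{B_\rho(y)}H\Big)^{\frac d{d+1}}(CN_0\rho^n)^{\frac1{d+1}} .$$
For $\HH^{n-1-d}$-a.e.\ $y$ we have $\int_{B_\rho(y)}H=o(\rho^{n-1-d})$ by \cite[Section 2.4.3]{eg}, and therefore
\begin{equation}\label{small}
\int_{u^{-1}(B_\rho(y))}\|\na u\|^jdx=o(\rho^j)\qquad\text{as }\rho\to0 .
\end{equation}
When $j=1$ this holds for every $y$. So the gradient of $\min\{1,|u-y|/\rho\}$ tends to zero in $L^1$, and as in Lemma \ref{L2} every fibre has measure zero.

It remains to show that \eqref{small} implies $y\notin D_d$. Let
$$s_k=\min\{k,\max\{0,-\log|u-y|\}\}.$$
Summing \eqref{small} over $\rho=e^{-i}$, $0\le i<k$, gives $\int_\Omega|\na s_k|^jdx=o(k)$. On almost every $j$-plane $\Pi$ parallel to $j$ axes, $u$ is in $W^{1,n}_{loc}$, hence locally $\frac1n$-H\"older, and $u\ne y$ a.e. Suppose such a plane contains a point $x_0$ with $u(x_0)=y$. Then $s_k=k$ on $\Pi\cap B_{r_k}(x_0)$ for large $k$, where $r_k=ce^{-nk}$. Also there are a small $r>0$ and a non-empty relatively open set of unit vectors $e$ parallel to $\Pi$ with $s_k(x_0+re)\le C$ for all $k$. For a.e.\ such $e$,
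$$k-C\le\Big(\int_{r_k}^{r}|\na s_k(x_0+te)|^jt^{j-1}dt\Big)^{\frac1j}\Big(\log\frac r{r_k}\Big)^{\frac{j-1}j}.$$
Integrating in $e$ gives $\liminf k^{-1}\int_{\Pi\cap\Omega}|\na s_k|^j>0$. By Fatou's lemma, almost every $\Pi$ misses $u^{-1}(y)$. By (D3), $\dim u^{-1}(y)\le d-1$.
\end{proof}

\subsection{Proof of Theorem \ref{T1} completed}
Under (O) or (I), Lemma \ref{L2} gives \eqref{star} for $d=n-1$. Lemma \ref{L3} gives $\HH^1(D_1)=0$, hence \eqref{star} for $d\le n-2$. Under (M) we use Lemma \ref{L4}. Lemma \ref{L1} now proves Proposition \ref{P}. Theorem \ref{T1} is the case in which $\nu_x=\delta_{\na u(x)}$ where $J(x)>0$, and $\nu_x=0$ elsewhere. \qed

\section{A preliminary lemma for Theorem \ref{T2}}\label{S3}

Let $u_k,v_k$ be as in Theorem \ref{T2}, and put $e_k=|S(\na v_k)-S(\na u_k)|$. Then $|\na v_k|\le|\na u_k|+e_k$, so $\na v_k$ is equi-integrable. Given any subsequence, we subtract constants and pass to a further subsequence such that:
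\begin{itemize}
\item $(u_k,v_k)\to(u,v)$ in $L^1_{loc}$;
\item $(\na u_k,\na v_k)$ converges weakly in $L^1$ and generates a Young measure $(\pi_x)$ on pairs $(A,B)$.
\end{itemize}
We regard such pairs as $2n\times n$ matrices. For the basic properties of Young measures see \cite{mu}.

\begin{lemma}\label{L5}
For a.e.\ $x$ and every minor $m$ we have $\int m\,d\pi_x=m(\na u(x),\na v(x))$.
\end{lemma}

\begin{proof}
We work on a ball $U\Subset\Omega$. Choose $\lm_k\to\infty$ with $\lm_k^{n-1}\|e_k\|_{L^1}\le1$. By \cite[Proposition A.1]{fjm} there are $C\lm_k$-Lipschitz mappings $\tilde v_k$ with
\begin{align*}
|\{\tilde v_k\ne v_k\}|&\le\frac C{\lm_k}\int_{\{|\na v_k|>\lm_k\}}|\na v_k|\\
&\le\frac C{\lm_k}\Big(\int e_k+\int_{\{|\na u_k|>\lm_k/2\}}|\na u_k|\Big)\le C\lm_k^{-n}.
\end{align*}
Almost everywhere on $\{\tilde v_k=v_k\}$ we have $|\na\tilde v_k|\le|\na u_k|+\min\{C\lm_k,e_k\}$. Thus $(\na u_k,\na\tilde v_k)$ is bounded in $L^n(U)$, and it still generates $\pi$.

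By the decomposition lemma \cite[Lemma 1.2]{fmp}, $\pi$ is then generated on $U$ by gradients $\na w_k$ with $|\na w_k|^n$ equi-integrable. These converge weakly in $L^n$ to $(\na u,\na v)$. So $m(\na w_k)$ converges to $m(\na u,\na v)$ as a distribution, and to $\int m\,d\pi_x$ weakly in $L^1$.
\end{proof}

\subsection{Proof of Theorem \ref{T2} completed}
Redefine the integrand of (O), (I) or (M) to be $0$ at $A=0$, and $+\infty$ at all other matrices with $\det A\le0$. It is then lower semicontinuous, so its integral with respect to $d\pi_x\,dx$ is finite. The same is true of $|A|^n$. By \eqref{hyp}, $S(A)=S(B)$ and $\det B\ge0$ almost everywhere. Hence, for a.e.\ $x$ and $\pi_x$-a.e.\ $(A,B)$, either $A=B=0$, or $\det A>0$ and $BA^{-1}\in SO(n)$.

Let $\nu_x$ be the first marginal of $\pi_x$, restricted to $\{\det A>0\}$. By Lemma \ref{L5}, $\nu$ represents $u$. In case (M) we also have, for $0\le\psi\in C_c(\R^n)$,
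$$\int\psi(u)\det\na u\,dx=\int\psi(u)\det A\,d\nu\le\liminf_k\int\psi(u_k)\det\na u_k\,dx\le N_0\int\psi ,$$
so $u$ inherits the multiplicity bound. In each case, therefore, $(u,\nu)$ satisfies the same condition as the sequence.

If $\det\na u(x)=0$, then $\pi_x=\delta_{(0,0)}$, and we put $Q(x)=Id$. Otherwise put $Q(x)=\na v(x)\na u(x)^{-1}$. The entries of $B(\cof A)^T$ are minors, so Lemma \ref{L5} gives
$$Q(x)=\frac{\int BA^{-1}\det A\,d\pi_x}{\int\det A\,d\pi_x},\qquad
\det Q(x)=\frac{\int\det B\,d\pi_x}{\int\det A\,d\pi_x}=1 .$$
Thus $Q(x)$ is an average of rotations, each of norm $\sqrt n$, while $\det Q(x)=1$ forces $|Q(x)|\ge\sqrt n$. By strict convexity, $Q(x)\in SO(n)$ and $B=Q(x)A$ for $\pi_x$-a.e.\ $(A,B)$.

Proposition \ref{P} now gives $R\in SO(n)$ with $Q=R$ a.e.\ on $\{\det\na u>0\}$. So $\pi_x$ is supported on $\{B=RA\}$ for a.e.\ $x$. This means that $\na v_k-R\na u_k\to0$ in measure, and by equi-integrability in $L^1$. As the initial subsequence was arbitrary, $\min_R\|\na v_k-R\na u_k\|_{L^1}\to0$ along the whole sequence.

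Suppose the gradients converge weakly. If $\na u\not\equiv0$, the relation $\na v=R\na u$ determines $R$ independently of the subsequence. If $\na u\equiv0$, then $\pi_x=\delta_{(0,0)}$ and every $R$ works. Finally, under the last hypothesis of the theorem $|\na v_k-R_k\na u_k|^p$ is equi-integrable, which gives convergence in $L^p$. \qed

\section{Counter example for the inner dilatation}\label{S4}

Let $m=n-1$ and write $x=(x',t)\in\R^m\times\R$. For both parts of Theorem \ref{T3} it is enough to find a mapping $w:(0,1)^n\to\R^n$ that has the stated integrability and satisfies:
\begin{equation}\label{goal}
\begin{gathered}
w\text{ is Lipschitz},\qquad w(x',t)\to0\text{ as }t\to0,\\
\det\na w\text{ is a.e.\ non-zero and of one sign}.
\end{gathered}
\end{equation}
Indeed, after composing with a reflection we may assume $\det\na w>0$. Let $\mathcal J=\mathrm{diag}(1,\dots,1,-1)$ and let $R_0\ne Id$ be a rotation. Put $u=v=w$ for $t>0$. For $t<0$ put $u(x',t)=\mathcal Jw(x',-t)$ and $v=R_0u$. This is the required pair on $(0,1)^m\times(-1,1)$. After scaling and translation, $\Omega$ lies in this box and meets $\{t=0\}$.

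Identify the unit sphere $\Sp^m\subset\R^n$ with $\R^m\cup\{\infty\}$ by stereographic projection. Formulas in the variable $z$ refer to this coordinate. Norms of derivatives, Jacobians and integrals on $\Sp^m$ refer to the round metric. Let $\iota(z)=z/|z|^2$ be the reflection in the equator.

Let $\zeta_0$ be the radial bi-Lipschitz map of $[-1,1]^m$ onto $\{|z|\le1\}$ that is the identity on $B_{1/2}(0)$ and affine on the rest of each ray. Extend it to $\zeta:\R^m\to\Sp^m$ by requiring $\zeta\circ\gamma=\iota\circ\zeta$ whenever $\gamma$ is the reflection in a hyperplane $\{\xi_i=\text{odd integer}\}$. Then $\zeta$ is Lipschitz and its Jacobian is at least $c>0$ a.e. The Zorich mapping $Z(\xi,s)=e^{-s}\zeta(\xi)\in\R^n$ has Jacobian of one sign, and all the singular values of $\na Z$ are comparable to $e^{-s}$.

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Let $s=\log(e/t)$ and $w(x',t)=Z(sx',s)$. The singular values of $\na w$ are comparable to $ts,\dots,ts,1$, and $ts\le1$. So \eqref{goal} holds and $K_I(\na w)$ is comparable to $1/(ts)$. In particular $K_I(\na w)\ge t^{-1/2}$ for small $t$. Therefore
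$$\int K_I(\na w)\phi(K_I(\na w))\,dx\le C+C\int_0^1\frac{\phi(t^{-1/2})}{t\log(e/t)}\,dt ,$$
which is finite when \eqref{divI} fails.
\end{proof}

\section{Sharpness of Theorems \ref{T1} and \ref{T2} for the outer dilatation}

Suppose $n\ge3$ and \eqref{divO} fails. Put
$$\ep_k=\exp(-2^k),\qquad a_k=\max\{k^{-2},\phi(\ep_k^{-1/2})^{1/n}\},\qquad\ell_k=3^ka_k .$$
Then $\sum a_k<\infty$. For large $k$ we have $\ep_k\le a_k^{n+2}$ and $\ell_k\ge2^k$. Define
$$\Psi_k(t)=\min\{t,\ep_k^{-1/2}\}^m+a_k^nt^m .$$
This function is increasing, $\Psi_k(Ct)\le C^m\Psi_k(t)$ for $C\geq 1$, and
\begin{equation}\label{Psi}
t^m\phi(t)\le\Psi_k(t)\le2t^m\qquad\text{for }t\ge1 .
\end{equation}
Consider a family $\Theta$ of maps from $\R^m$ or $\Sp^m$ into $\Sp^m$ that depends on a parameter $s$. We write $D\Theta$ and $J_\Theta$ for the derivative and the Jacobian at fixed $s$, and set
$$\kappa[\Theta]=\frac{(1+\|D\Theta\|+|\partial_s\Theta|)^n}{J_\Theta}.$$
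The constants $c,C$ below do not depend on $k$.

\begin{proposition}\label{P2}
Let $k$ be large and $\mathcal C_k=(0,3^k)^m$. There is a $C\ep_k^{-2}$-Lipschitz map $\Theta_k:\mathcal C_k\times[0,4\ell_k]\to\Sp^m$ with $J_{\Theta_k}>0$ a.e.\ such that
$$\Theta_k(\xi,0)=\zeta(\xi),\qquad\Theta_k(\xi,4\ell_k)=\zeta(3\xi),$$
and $\int_{\mathcal C_k}\Psi_k(\kappa[\Theta_k])\,d\xi\le C|\mathcal C_k|$ for a.e.\ $s$.
\end{proposition}

\begin{proof}
We drop the index $k$ from $\ep,a,\ell,\Psi,\Theta$.

\emph{Step 1. A concentrated covering of the sphere.} Define $f(z)=\zeta(3\zeta_0^{-1}(z))$ for $|z|\le1$, and $f=\iota\circ f\circ\iota$ for $|z|\ge1$. Multiplication by $3$ takes reflecting hyperplanes to reflecting hyperplanes. Hence $f$ is a well defined Lipschitz self-map of $\Sp^m$, and
$$f(\zeta(\xi))=\zeta(3\xi),\qquad J_f\ge c .$$
Almost every point has $3^m$ preimages. Also $f(z)=3z$ for $|z|\le\frac16$, so $f(z)=z/3$ for $|z|\ge6$.

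For $0<\delta\le1$ let $f_\delta(z)=3\delta f(z/\delta)$ and $\lm_\delta=\|Df_\delta\|$. Then $f_\delta(z)=z$ for $|z|\ge6\delta$, and
\begin{equation}\label{lam}
c\le\lm_\delta\le C\delta^{-2},\qquad J_{f_\delta}\ge c\lm_\delta^m,\qquad\int_{\Sp^m}\lm_\delta^m\le C .
\end{equation}
To see this, note that $z\mapsto bz$ is conformal with factor $b(1+|z|^2)/(1+b^2|z|^2)$. This factor lies between $b$ and $1/b$. For $b=1/\delta$ and $|z|\le6\delta$ it is at least $1/(37\delta)$. This proves the first two assertions, and the third follows from the second by the area formula.

\emph{Step 2. A compression.} Let $r=6\ep/a$, which is small for large $k$, and write $z=(z_1,z'')$. Let $\chi(t)=t$ and $\beta(t)=1$ for $|t|\le r$. Let both functions vanish for $|t|\ge2r$ and be affine on the two remaining intervals. For $0\le\sigma\le1$ put
$$h_\sigma(z)=z-\sigma(1-a)\beta(|z''|)\chi(z_1)e_1 .$$
The $z_1$-derivative of the first component lies in $[a,2]$. So $h_\sigma$ is a bi-Lipschitz homeomorphism with $\|Dh_\sigma\|\le C$ and $J_{h_\sigma}\ge ca$, and it is the identity for $|z|\ge3r$. On the cylinder $\{|z_1|\le r,\ |z''|\le r\}$ we have $h_1(z)=(az_1,z'')$. The image of this cylinder contains $\{|z|\le6\ep\}$.

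\emph{Step 3. A path of maps of the sphere.} Let $\Gamma$ be the great circle $\R e_1\cup\{\infty\}$. Let $\rho_\tau$ be the rotation of $\Sp^m$ through the angle $\tau$ in the plane of $\Gamma$. Its generator is
$$X(z)=\tfrac12(1-|z|^2)e_1+z_1z=\tfrac12e_1+O(|z|^2).$$
Define $G_s:\Sp^m\to\Sp^m$ on four consecutive $s$-intervals of length $\ell$, with the indicated parameter affine in $s$ on each:
\begin{itemize}
\item[(i)] $G_s=\rho_\tau\circ f_\ep\circ h_1\circ\rho_{-\tau}$, where $\tau=2\pi s/a$ goes from $0$ to $2\pi3^k$;
\item[(ii)] $G_s=f_\ep\circ h_\sigma$, where $\sigma$ goes from $1$ to $0$;
\item[(iii)] $G_s=f_\delta$, where $\log\delta$ goes from $-2^k$ to $0$;
\item[(iv)] $G_s(z)=bf(z)$, where $b$ goes from $3$ to $1$.
\end{itemize}
The definitions agree at the junctions. We claim that $G$ is $C\ep^{-2}$-Lipschitz and that, for a.e.\ $s$,
\begin{equation}\label{Gest}
\int_{\Sp^m}\Psi(\kappa[G])\le C .
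\end{equation}

In (i) we evaluate at the point $\rho_\tau(z)$, and put $\lm=\lm_\ep(h_1(z))$. Differentiating the conjugation gives
$$|\partial_sG|\le\frac Ca\big(1+\lm\,|Dh_1(z)X(z)|\big).$$
If $|h_1(z)|>6\ep$, then $\lm=1$. Otherwise $z$ lies in the cylinder of Step 2, where $|Dh_1X|\le C(a+r^2)\le Ca$. This is the purpose of the compression. In both cases,
\begin{equation}\label{three}
|\partial_sG|\le C(\lm+a^{-1}),\qquad\|DG\|\le C\lm,\qquad J_G\ge ca\lm^m .
\end{equation}
The same bounds hold in (ii) at the point $z$, with $\lm=\lm_\ep(h_\sigma(z))$.

In these two stages it follows that $\kappa[G]\le C(\lm/a+a^{-n-1})$ for $|z|\le3r$. For $|z|>3r$ the map is locally the identity and $\kappa[G]=2^n$. By \eqref{lam} and a change of variables, $\int\lm^m\le C/a$. Hence
$$\int_{\Sp^m}\Psi(\kappa[G])\le C+Cr^m\ep^{-m/2}+Ca^n\big(a^{-m-1}+r^ma^{-m(n+1)}\big).$$
This is bounded, because $m+1=n$, $r=6\ep/a$ and $\ep\le a^{n+2}$.

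In (iii), $\log\delta$ has speed at most one, and the generator of dilations is a bounded vector field on $\Sp^m$. So $|\partial_sG|\le C(1+\lm_\delta)$ and $\kappa[G]\le C\lm_\delta$. Then \eqref{Gest} follows from \eqref{Psi} and \eqref{lam}. In (iv), $\kappa[G]\le C$. The Lipschitz bound follows from the same derivative estimates and \eqref{lam}.

\emph{Step 4. Entering from the side.} For $s\ge\ell$ put $\Theta(\cdot,s)=G_s\circ\zeta$. Then $\Theta(\xi,4\ell)=f(\zeta(\xi))=\zeta(3\xi)$.

For $s\le\ell$, the map $G_s$ is the identity outside the spherical disc of radius $6r$ about $p_s=\rho_\tau(0)\in\Gamma$. The set $\zeta^{-1}(\Gamma)$ is the union of lines $\R\times(2\mathbb Z)^{m-1}$. On each line, $\zeta$ is a covering of $\Gamma$ that makes one turn on each interval of length $4$. So $\zeta^{-1}(p_s)$ consists of points $\xi_i(s)$ that depend continuously on $s$ and are at mutual distance at least $2$. Since $p_s$ makes $3^k$ turns,
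\begin{equation}\label{shift}
\xi_i(\ell)=\xi_i(0)\pm4\cdot3^ke_1 .
\end{equation}
We can lift a geodesic to $p_s$ through the Lipschitz inverse branches of $\zeta$ on the two closed hemispheres. This shows that the preimage of the disc lies within distance $Cr<\frac14$ of the points $\xi_i(s)$.

Call $i$ \emph{active} if $B_{1/2}(\xi_i(\ell))$ meets $\mathcal C_k$. For $s\le\ell$ put
$$\Theta(\xi,s)=\begin{cases}G_s(\zeta(\xi))&\text{if }\xi\in B_{1/2}(\xi_i(s))\text{ for an active }i,\\ \zeta(\xi)&\text{otherwise.}\end{cases}$$
At $s=\ell$ this equals $G_\ell\circ\zeta$ on $\mathcal C_k$. At $s=0$, by \eqref{shift}, no active ball meets $\mathcal C_k$, so $\Theta(\cdot,0)=\zeta$ there.

Near each point $(\xi,s)$, the map $\Theta$ coincides with $\zeta$ or with $G_s\circ\zeta$. So it is $C\ep^{-2}$-Lipschitz and $J_\Theta>0$ a.e. Since $\kappa[G]\ge1$, we also have $\kappa[\Theta]\le C\kappa[G]\circ\zeta$. Finally, $\mathcal C_k$ is covered by at most $C|\mathcal C_k|$ cubes that $\zeta$ maps onto hemispheres with a fixed bi-Lipschitz constant. The integral estimate therefore follows from \eqref{Gest}.
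\end{proof}

\subsection{Proof of Theorem \ref{T3} completed}
Fix a large $k_0$. For $k\ge k_0$ let
$$t_k=4\sum_{j\ge k}a_j<1,\qquad s_{k_0}=2^{k_0+2},\qquad s_{k+1}=s_k+4\ell_k .$$
Then $t_k\to0$ and $s_k\ge2^{k+2}$. Regard $\Theta_k$ as a unit vector in $\R^n$. For $t_{k+1}\le t\le t_k$ define
$$w(x',t)=e^{-s_k-s}\,\Theta_k(3^kx',s),\qquad\text{where }s=3^k(t_k-t)\in[0,4\ell_k].$$
For $t>t_{k_0}$ use the same formula with $k=k_0$ and with $\zeta(3^kx')$ in place of $\Theta_k$. On this part $w$ is Lipschitz and has bounded dilatation.

The pieces fit together continuously. On the $k$-th layer,
$$|\na w|\le C3^ke^{-s_k}\ep_k^{-2}\le C3^k\exp(-2^{k+1})\le C ,$$
and $|w|\le e^{-s_k}\to0$. The change of variables $(x',t)\mapsto(3^kx',s)$ is a similarity, and all derivatives of $\Theta_k$ are tangent to the sphere. So
$$\det\na w=\pm3^{kn}e^{-n(s_k+s)}J_{\Theta_k}$$
with a fixed sign, and $K(\na w)\le\kappa[\Theta_k]$ once this sign has been made positive. Thus \eqref{goal} holds. The $k$-th layer has thickness $4a_k$, so \eqref{Psi} and Proposition \ref{P2} give
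$$\int_{(0,1)^n}K(\na w)^{n-1}\phi(K(\na w))\,dx\le C+C\sum_{k\ge k_0}a_k<\infty .$$
By the reduction in Section \ref{S4}, this proves part (b). \qed

\end{document}
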